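\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\lam}{\lambda}

\title{Sharp Decay Estimates for Solutions of\\ a Class of Retarded Integral Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the retarded integral inequality
\[
y(t)\le E(t,\tau)\|y_\tau\|+\int_\tau^tK_1(t,s)\|y_s\|\,ds+\int_t^\infty K_2(t,s)\|y_s\|\,ds+\rho,\qquad t\ge\tau\ge0 .
\]
Given a majorant of $E$, the delay, and a bound $\kappa$ for the total mass of the kernels, we determine exactly the pairs $(\lam,\gamma)$ for which all bounded solutions satisfy an estimate $\|y_t\|\le M\|y_0\|e^{-\lam t}+\gamma\rho$. In particular, if $E$ is bounded and tends to zero uniformly, then exponential decay holds for every $\kappa<1$, which answers a question of Li, Liu and Ju. The best exponent is the root of a characteristic equation, and it is attained. For exponential majorants we give explicit estimates in which every constant is optimal. Two applications to functional differential equations are included.
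\end{abstract}

\section{Introduction}

Many stability problems for delay equations lead, through the variation of constants formula, to a scalar integral inequality. The rate of decay and the size of the absorbing set that one obtains then depend on the constants available for that inequality. Classical tools of this kind are the inequality of Halanay \cite[p.~378]{Hal} and the lemma of Hale \cite[p.~110, Lemma 6.2]{Hale}, both of which concern exponential kernels. Li, Liu and Ju \cite{LLJ} introduced a much more flexible one:
\begin{equation}\label{ineq}
y(t)\le E(t,\tau)\|y_\tau\|+\int_\tau^tK_1(t,s)\|y_s\|\,ds+\int_t^\infty K_2(t,s)\|y_s\|\,ds+\rho,\qquad \forall\,t\ge\tau\ge0 .
\end{equation}
Here $r,\rho\ge0$ are constants, the functions $E,K_1,K_2\ge0$ are measurable on $(\R^+)^2$ with $\R^+=[0,\infty)$, the solution $y\ge0$ is continuous on $[-r,\infty)$, and $\|y_t\|=\max_{[t-r,t]}y$. The kernels are subject only to a bound on their mass,
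\begin{equation}\label{mass}
\sup_{t\ge0}\Big(\int_0^tK_1(t,s)\,ds+\int_t^\infty K_2(t,s)\,ds\Big)\le\kappa .
\end{equation}

Suppose that $E(t,s)\le\vt$ for $t\ge s$, and that $E(t+s,s)\to0$ as $t\to\infty$ uniformly in $s$. By \cite[Theorem 1.1]{LLJ}, if $\kappa<1$ then bounded solutions are uniformly attracted to the interval $[0,\rho/(1-\kappa)]$. Under the stronger condition $\kappa<1/(1+\vt)$, the same theorem gives
\begin{equation}\label{est}
\|y_t\|\le M\|y_0\|e^{-\lam t}+\gamma\rho,\qquad t\ge0,
\end{equation}
for some $M,\lam>0$ and a specific $\gamma>1/(1-\kappa)$. This estimate was applied to retarded parabolic equations in \cite{Li}. Whether the stronger condition can be relaxed was left open in \cite[Remark 1.6]{LLJ}.

The purpose of this paper is to find all the pairs $(\lam,\gamma)$ for which \eqref{est} is true. By a \emph{majorant} we mean a nonincreasing right-continuous function $g:\R^+\to\R^+$ with $g(0)\ge1$. We assume that
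\begin{equation}\label{maj}
E(t,s)\le g(t-s),\qquad t\ge s\ge0,
\end{equation}
and write $\vt=g(0)$ and $g_\infty=\lim_{t\to\infty}g(t)$. Every $E$ allowed in \cite{LLJ} has a majorant with $g_\infty=0$, for instance a step function. We shall not require $g_\infty=0$.

Fix $g$, $\kappa>0$ and $r\ge0$. Let $\sL_r(g;\kappa;\rho)$ be the set of bounded functions that solve \eqref{ineq} for some $E,K_1,K_2$ satisfying \eqref{mass} and \eqref{maj}. A pair $(\lam,\gamma)$ with $\lam>0$, $\gamma\ge0$ is called \emph{admissible} if there is a constant $M$ such that \eqref{est} holds for all $\rho\ge0$ and all $y\in\sL_r(g;\kappa;\rho)$. Put
\[
\beta=\kappa+g_\infty .
\]
When $\beta<1$, put also
\[
\mu=\frac1{1-\beta},\qquad V=\sup\{v\ge0:\ g(v)>g_\infty\}\in(0,\infty],
\]
and define two characteristic functions of $\lam>0$:
\begin{align}
\Delta(\lam)&=\lam\int_0^\infty e^{-\lam(u+r)}G_\lam(u)\,du,\qquad G_\lam(u)=\sup_{0\le v\le u}\big(1-g(v)e^{\lam(v+r)}\big)_+,\label{Delta}\\
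\Gamma(\lam)&=e^{\lam r}\Big(\beta+\lam\int_0^V\min\{\beta,g(v)\}\,e^{\lam v}\,dv\Big)\in(0,\infty].\label{Gamma}
\end{align}
Our main result is the following.

\begin{theorem}\label{t1}
Let $g$ be a majorant, $\kappa>0$ and $r\ge0$.
\begin{enumerate}
\item[$(1)$] An admissible pair exists if and only if $\beta<1$.
\item[$(2)$] Let $\beta<1$. Then the equation $\Delta(\lam)=\kappa$ has a unique root $\lam_0>0$, and $(\lam,\gamma)$ is admissible if and only if
\[
\text{\rm(a)}\ \ \gamma>\mu\ \text{ and }\ \lam\le\lam_0,\qquad\text{or}\qquad\text{\rm(b)}\ \ \gamma=\mu\ \text{ and }\ \Gamma(\lam)\le1 .
\]
\item[$(3)$] The admissible pairs are the same if only $K_2=0$ is allowed. In that case, if $\kappa<1$, the boundedness of $y$ need not be assumed.
\end{enumerate}
\end{theorem}

\begin{remark}
In the setting of \cite{LLJ} we have $g_\infty=0$. Thus \eqref{est} holds for every $\kappa<1$ and every $\gamma>1/(1-\kappa)$ with the exponent $\lam_0$, however slowly $g$ decays. On the other hand, when $g_\infty=0$, condition (b) is met by some $\lam>0$ if and only if $g$ decays exponentially.
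\end{remark}

In most applications the majorant is an exponential function. Then the constant in front of $\|y_0\|$ can be optimized as well.

\begin{theorem}\label{t2}
Let $g(t)=\vt e^{-\alpha t}$ with $\vt\ge1$ and $\alpha>0$, and let $0<\kappa<1$. Set $P=\vt e^{\alpha r}$, and let $\theta_1<\theta_0$ be the unique numbers in $(0,1)$ with
\begin{equation}\label{theta}
\kappa^{1-\theta_1}P^{\theta_1}=1-\theta_1,\qquad \kappa^{1-\theta_0}P^{\theta_0}=(1-\theta_0)^{1-\theta_0}.
\end{equation}
\begin{enumerate}
\item[$(1)$] Every $y\in\sL_r(g;\kappa;\rho)$ satisfies
\begin{equation}\label{e1}
y(t)\le\frac{\vt\|y_0\|e^{-\theta_1\alpha t}+\rho}{1-\kappa},\qquad t\ge0 .
\end{equation}
\item[$(2)$] We have $\lam_0=\theta_0\alpha$, and every $y\in\sL_r(g;\kappa;0)$ satisfies
\begin{equation}\label{e0}
y(t)\le\frac{\vt}{1-\kappa}\,\|y_0\|e^{-\theta_0\alpha t},\qquad t\ge0 .
\end{equation}
\item[$(3)$] Even if $K_2=0$, the coefficients $\vt/(1-\kappa)$ and $1/(1-\kappa)$ cannot be decreased. The exponents in \eqref{e1} and \eqref{e0} cannot be increased, whatever constant is put in front of $\|y_0\|$.
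\end{enumerate}
\end{theorem}

For example, take $\vt=1$, $r=0$ and $\kappa=1/4$. Then \cite[Remark 2.2]{LLJ} gives \eqref{est} with $\lam\approx0.16\,\alpha$ and $\gamma=7/2$. The best exponent is in fact $\alpha/2$ for $\gamma=4/3$, and $3\alpha/4$ for each $\gamma>4/3$.

Let us say which part of these results can be reached by earlier methods. The existence of \emph{some} positive exponent for $\beta<1$ follows by iterating the elementary estimate \eqref{step} below. Such iterations are familiar in control theory; see the contraction lemma of Mazenc and Malisoff \cite{MM}. For exponential $g$, $r=0$ and $K_2=0$, a positive exponent can also be drawn from the fading memory lemma of Karafyllis and Krstic \cite[Lemma 7.1]{KK}. The contribution of this paper is the exact description of the admissible pairs, endpoints included, and the optimal estimates \eqref{e1} and \eqref{e0}. To our knowledge these are new.

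Like the usual proof of Halanay's inequality, our argument compares $y$ with a barrier. The difficulty is that the kernels are unknown, so that a good choice of $\tau$ in \eqref{ineq} depends on where their mass lies. We use all values of $\tau$ together: each one defines a rectangle in the plane, and the area of the union of these rectangles is controlled by $\kappa$.

\begin{remark}
Optimality refers to the whole class defined by \eqref{mass} and \eqref{maj}. A particular kernel may give faster decay. For $\vt=1$ the equation for $\lam_0$ reads $\kappa=(1-\lam/\alpha)e^{-\lam r/(1-\lam/\alpha)}$. Halanay's exponent for $\dot y\le-\alpha y+\kappa\alpha\|y_t\|$ solves $\kappa=(1-\lam/\alpha)e^{-\lam r}$. The two agree if $r=0$, and Halanay's is larger if $r>0$. We also note that the best $M$ in \eqref{est} for a general majorant is not determined here.
\end{remark}

The paper is arranged as follows. Theorems \ref{t1} and \ref{t2} are proved in Section 2. In Section 3 we apply them to a scalar functional differential equation and to retarded evolution equations.

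\section{Proofs of Theorems \ref{t1} and \ref{t2}}

Write $K(t,s)=K_1(t,s)$ for $s\le t$ and $K(t,s)=K_2(t,s)$ for $s>t$. With $u=t-\tau$, a function $y\in\sL_r(g;\kappa;\rho)$ satisfies
\begin{equation}\label{red}
y(t)\le g(u)\|y_{t-u}\|+\int_{t-u}^\infty K(t,s)\|y_s\|\,ds+\rho,\qquad0\le u\le t,
\end{equation}
where $\int_0^\infty K(t,s)\,ds\le\kappa$. In Subsections 2.1 and 2.2 we assume $\beta<1$, and we fix $y$, its kernel $K$, and a number $R>\|y_0\|$. The classes $\sL_r(g;\kappa;\rho)$ increase with $\rho$, and the constants in the final estimates will not depend on $\rho$, $R$, $y$ or $K$. It is therefore enough to prove those estimates for $\rho>0$ and with $R$ in place of $\|y_0\|$.

\subsection{Auxiliary lemmas}

We begin with two crude bounds. The first is essentially \cite[Lemmas 2.1 and 2.4]{LLJ}. Set $y^*(t)=\sup_{s\ge t}\|y_s\|$.

\begin{lemma}\label{l1}
For all $\tau,u\ge0$,
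\begin{align}
y^*(0)&\le\frac{\vt\|y_0\|+\rho}{1-\kappa},\label{bdd}\\
y^*(\tau+u+r)&\le(\kappa+g(u))\,y^*(\tau)+\rho.\label{step}
\end{align}
If $K_2=0$ and $\kappa<1$, then every solution of \eqref{ineq} is bounded.
\end{lemma}

\begin{proof}
By \eqref{ineq} with $\tau=0$, we have $y(t)\le\vt\|y_0\|+\kappa y^*(0)+\rho$ for $t\ge0$. This also holds on $[-r,0]$, because $\vt\ge1$. Taking the supremum gives \eqref{bdd}. If $K_2=0$, the same argument applies to $\max_{[-r,T]}y$ for each finite $T$, which proves the last assertion. Finally, \eqref{ineq} gives $y(t)\le(g(u)+\kappa)y^*(\tau)+\rho$ for $t\ge\tau+u$, and this is \eqref{step}.
\end{proof}

A \emph{barrier} is a positive, nonincreasing, locally Lipschitz function $w$ on $[-r,\infty)$. For such a function we write $W(s)=\|w_s\|=w(s-r)$ and define
\[
Sw(t)=\min\Big\{\inf_{0\le u\le t}\Big[g(u)W(t-u)+\int_{t-u}^\infty K(t,s)W(s)\,ds\Big],\ \ g(t)R+\int_0^\infty K(t,s)W(s)\,ds\Big\}.
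\]

\begin{lemma}\label{l2}
Let $\rho>0$, $T\ge0$, and let $w$ be a barrier with $\inf w>0$. If $y\le w$ on $[-r,T]$ and $Sw+\rho\le w$ on $(T,\infty)$, then $y\le w$ on $[-r,\infty)$.
\end{lemma}

\begin{proof}
The number $N=\sup y/w$ is finite. Suppose that $N>1$. Since $\|y_s\|\le NW(s)$ and $\|y_0\|\le NR$, \eqref{red} gives, for $t>T$,
\[
y(t)\le N\,Sw(t)+\rho\le Nw(t)-(N-1)\rho\le\Big(N-\frac{(N-1)\rho}{w(-r)}\Big)w(t).
\]
As $y\le w$ on $[-r,T]$, we get $\sup y/w<N$, a contradiction.
\end{proof}

We shall estimate $Sw$ in two ways, neither of which involves $K$. For $0<t\le\infty$ and a function $q\ge1$ on $[0,t)$, consider the open subset of the unit square
\[
\Omega_t(q)=\bigcup_{0\le u<t}\big(0,\,1/q(u)\big)\times\big(0,\,1-g(u)q(u)\big).
\]
Here an interval $(0,b)$ is empty if $b\le0$. The set $\Omega_t(q)$ grows when $q$ decreases. We denote planar measure by $|\cdot|$.

\begin{lemma}\label{l3}
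Let $w$ be a barrier and $t>0$. Put $q(u)=W(t-u)/w(t)$ for $0\le u\le t$, and
\[
\Omega=\Omega_t(q)\cup\Big[\big(0,\,1/q(t)\big)\times\big(0,\,1-g(t)R/w(t)\big)\Big].
\]
If $|\Omega|>\kappa$, then $Sw(t)\le(1+\kappa-|\Omega|)\,w(t)$.
\end{lemma}

\begin{proof}
Let $h=Sw(t)/w(t)$. For $0<x<1$ set
\[
J(x)=\{s\ge0:\ xW(s)<w(t)\},\qquad f(x)=\frac1{w(t)}\int_{J(x)}K(t,s)W(s)\,ds .
\]
For fixed $s$, the set of $x$ with $s\in J(x)$ has length at most $w(t)/W(s)$. Hence Tonelli's theorem yields $\int_0^1f(x)\,dx\le\int_0^\infty K(t,s)\,ds\le\kappa$.

Suppose that $(x,z)$ lies in the rectangle of $\Omega_t(q)$ with index $u$. Then $xW(t-u)<w(t)$, so $[t-u,\infty)\subset J(x)$. By the definition of $S$,
\[
h\le g(u)q(u)+f(x)<1-z+f(x).
\]
If $(x,z)$ lies in the additional rectangle, then $J(x)=\R^+$ and $h\le g(t)R/w(t)+f(x)<1-z+f(x)$. Thus $0<z<1-h+f(x)$ on $\Omega$, and so $|\Omega|\le(1-h)_++\kappa$. Since $|\Omega|>\kappa$, this means that $1-h\ge|\Omega|-\kappa$.
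\end{proof}

The function $q$ associated with the barrier $e^{-\lam t}$ is $q_\lam(u)=e^{\lam(u+r)}$. The vertical section of $\Omega_\infty(q_\lam)$ at $x=e^{-\lam(u+r)}$, $u>0$, is $(0,G_\lam(u-))$, and it is empty for $x\ge e^{-\lam r}$. Therefore
\begin{equation}\label{area}
|\Omega_\infty(q_\lam)|=\Delta(\lam).
\end{equation}
The rectangles with $u\ge t$ have width at most $e^{-\lam t}$, so
\begin{equation}\label{tail}
\Omega_\infty(q_\lam)\cap\{x\ge e^{-\lam t}\}\subset\Omega_t(q_\lam).
\end{equation}
Since $g(0+)\ge1$, we can fix $v_0>0$ with $g(v_0)\ge1-\kappa/2$.

\begin{lemma}\label{l4}
\begin{enumerate}
\item[$(1)$] Let $0<t\le\infty$ and $\eta\ge0$. Suppose that $1\le q\le q_\lam$ on $[0,t)$, and that $(1+\eta)q(u)\le q_\lam(u)$ whenever $v_0\le u<t$. Then
\[
|\Omega_t(q)|\ge(1+\eta)\,|\Omega_t(q_\lam)|-\eta\kappa/2 .
\]
\item[$(2)$] The equation $\Delta(\lam)=\kappa$ has a unique root $\lam_0>0$, and $\Delta(\lam)<\kappa$ for $\lam>\lam_0$.
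\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\Omega^+$ be the part of $\Omega_t(q_\lam)$ where $z\ge\kappa/2$, and let $\Omega^-$ be the rest. Then $|\Omega^-|\le\kappa/2$. The rectangles with $u<v_0$ have height at most $1-g(v_0)\le\kappa/2$, so $\Omega^+$ is covered by those with $u\ge v_0$. Consequently $\Omega_t(q)$ contains the image of $\Omega^+$ under the map $(x,z)\mapsto((1+\eta)x,z)$. It also contains $\Omega^-$, which is disjoint from this image. Thus $|\Omega_t(q)|\ge(1+\eta)|\Omega^+|+|\Omega^-|$, and the assertion follows.

(2) By \eqref{area}, $\Delta$ is nonincreasing. It is continuous by dominated convergence, since $0\le G_\lam\le1$ and $G_\lam(u)$ is continuous in $\lam$ for fixed $u$. Choose $u$ with $\kappa+g(u)<1$. The area of the single rectangle with index $u$ gives $\Delta(\lam)\ge e^{-\lam(u+r)}-g(u)$, which exceeds $\kappa$ for small $\lam$. Splitting the union at $v_0$ gives $\Delta(\lam)\le\kappa/2+e^{-\lam v_0}$, which is less than $\kappa$ for large $\lam$. Hence a root exists.

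If $\Delta(\lam)=\kappa$ and $\lam'<\lam$, then (1) with $t=\infty$, $q=q_{\lam'}$ and $1+\eta=e^{(\lam-\lam')v_0}$ shows that $\Delta(\lam')>\kappa$. So the root is unique, and the last assertion follows by monotonicity.
\end{proof}

The second estimate of $Sw$ is suited to the level $\gamma=\mu$. Let $\tilde g=g$ on $[0,V)$ and $\tilde g=0$ on $[V,\infty)$, and put $m=\min\{\beta,\tilde g\}$. By right-continuity, $g(v)>g_\infty$ if and only if $v<V$.

\begin{lemma}\label{l5}
For every barrier $w$ and every $t>0$,
\[
Sw(t)\le\beta W(t)+\int_0^tm(v)\,|W'(t-v)|\,dv+\tilde g(t)R .
\]
\end{lemma}

\begin{proof}
For $0\le v\le t$ let $H(v)=\beta-\int_{t-v}^\infty K(t,s)\,ds$. This function is absolutely continuous, and $g_\infty\le H\le\beta$. We have $W(s)\le W(t)$ for $s\ge t$. Integrating by parts, we obtain for $0\le u\le t$
\begin{align}
H(u)W(t-u)&+\int_{t-u}^\infty K(t,s)W(s)\,ds\notag\\
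&\le H(u)W(t-u)+(\beta-H(0))W(t)-\int_0^uH'(v)W(t-v)\,dv\notag\\
&=\beta W(t)+\int_0^uH(v)\,|W'(t-v)|\,dv.\label{parts}
\end{align}
Observe that $H(v)<g(v)$ implies $v<V$, and hence $H(v)\le m(v)$.

Suppose that $H(v)\ge g(v)$ for some $v\in[0,t]$. By right-continuity there is a least such $v$; call it $u$. Then the left side of \eqref{parts} is at least $Sw(t)$, and $H\le m$ on $[0,u)$. This gives the assertion.

Otherwise $H<g$ on $[0,t]$. Then $H\le m$ on $[0,t]$ and $g(t)=\tilde g(t)$. The assertion follows from \eqref{parts} with $u=t$ and the second entry in the definition of $Sw$.
\end{proof}

\subsection{Proof of Theorem \ref{t1}: sufficiency}

\noindent\textbf{Case (a).} It suffices to treat $\lam=\lam_0$. A pure exponential barrier leaves no room for $\rho$, or for the missing rectangles with $u\ge t$. We use a logistic function instead. Set
\[
a=\frac\kappa4\,\lam v_0e^{-\lam v_0},\qquad L=\frac4a,\qquad T=\frac{\ln L}\lam,\qquad A=\frac{2\vt}{1-\kappa},\qquad B=\max\Big\{\frac1a,\frac1{1-\kappa}\Big\},
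\]
and define, for $t\in\R$,
\[
p(t)=\frac L{L+e^{\lam t}},\qquad w(t)=ARp(t)+B\rho,\qquad\sigma(t)=\max\Big\{p(t),\frac{B\rho}{w(t)}\Big\}.
\]
For $t\le T$ we have $p(t)\ge1/2$. Hence $y\le w$ on $[-r,T]$ by \eqref{bdd}. Since $p'=-\lam p(1-p)$,
\begin{equation}\label{slope}
0\le-\frac{w'}w=\lam(1-p)\Big(1-\frac{B\rho}w\Big)\le\lam(1-\sigma).
\end{equation}

Fix $t>T$, and let $q(u)=w(t-u-r)/w(t)$. By \eqref{slope}, $1\le q\le q_\lam$. For $s\in[t-v_0,t]$ we have $p(s)\ge p(t)$ and $w(s)\le e^{\lam v_0}w(t)$, so that $\sigma(s)\ge e^{-\lam v_0}\sigma(t)$. Integrating \eqref{slope} over $[t-u-r,t]$, we find that
\[
q(u)\le e^{-\eta}q_\lam(u)\quad\text{for }u\ge v_0,\qquad\text{where }\ \eta=\lam v_0e^{-\lam v_0}\sigma(t)=\frac{4a\sigma(t)}\kappa\le1 .
\]
By \eqref{area} and \eqref{tail}, $|\Omega_t(q_\lam)|\ge\kappa-e^{-\lam t}$. Since $e^\eta\ge1+\eta$, Lemma \ref{l4}\,(1) gives
\[
|\Omega_t(q)|\ge(1+\eta)(\kappa-e^{-\lam t})-\eta\kappa/2\ge\kappa+2a\sigma(t)-2e^{-\lam t}.
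\]
As $t>T$, we have $a\sigma(t)\ge ap(t)\ge aLe^{-\lam t}/2=2e^{-\lam t}$. Also $a\sigma(t)\ge aB\rho/w(t)\ge\rho/w(t)$. Thus $|\Omega_t(q)|\ge\kappa+\rho/w(t)$, and Lemma \ref{l3} shows that $Sw(t)+\rho\le w(t)$. By Lemma \ref{l2}, $y\le w$. Consequently
\begin{equation}\label{first}
y^*(t)\le M_0Re^{-\lam t}+B\rho,\qquad t\ge0,\qquad M_0=ALe^{\lam r}.
\end{equation}

It remains to lower $B$ to a given $\gamma>\mu$. Choose $u>0$ so that $b=\kappa+g(u)<1$ and $1/(1-b)<\gamma$. Then choose $n\ge1$ with $b^nB+1/(1-b)\le\gamma$, and put $T_1=n(u+r)$. For $t\ge T_1$, applying \eqref{step} $n$ times and then \eqref{first}, we get
\[
y^*(t)\le b^ny^*(t-T_1)+\frac\rho{1-b}\le M_0e^{\lam T_1}Re^{-\lam t}+\gamma\rho .
\]
For $t\le T_1$ the final bound follows from \eqref{bdd}, since $M_0\ge\vt/(1-\kappa)$ and $\gamma\ge1/(1-\kappa)$. Hence $(\lam_0,\gamma)$ is admissible.

\medskip
\noindent\textbf{Case (b).} Assume that $\Gamma(\lam)\le1$. Since $\tilde g\le(\vt/\beta)m$, the nondecreasing function
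\[
\varphi(s)=\frac\vt\lam+\int_0^s\tilde g(v)e^{\lam v}\,dv,\qquad s\ge0,
\]
is bounded. As $\tilde g$ is nonincreasing and at most $\vt$,
\[
\lam\varphi(s)\ge\vt+\tilde g(s)(e^{\lam s}-1)\ge\tilde g(s)e^{\lam s}.
\]
Let $D(s)=ARe^{-\lam s}\varphi(s)$, with a new constant $A>0$ to be chosen. Then $D$ is nonincreasing, and
\[
|D'(s)|=\lam D(s)-AR\tilde g(s)\ \ \text{a.e.},\qquad D(s)\le e^{\lam(s'-s)}D(s')\ \ \text{for }s\le s'.
\]
Take the barrier $w(t)=\mu\rho+D(t+r)$, for which $W=\mu\rho+D$. Note that $\beta\mu+1=\mu$. For $t>1$, Lemma \ref{l5} yields
\begin{align*}
Sw(t)+\rho-\mu\rho&\le D(t)\Big(\beta+\lam\int_0^tm(v)e^{\lam v}\,dv\Big)-AR\int_0^tm(v)\tilde g(t-v)\,dv+\tilde g(t)R\\
&\le\Gamma(\lam)D(t+r)-\tilde g(t)R\Big(A\int_0^1m(v)\,dv-1\Big).
\end{align*}
Choose $A$ so large that $A\int_0^1m\ge1$ and $Ae^{-\lam(1+r)}/\lam\ge1/(1-\kappa)$. Then $Sw+\rho\le w$ on $(1,\infty)$, and $y\le w$ on $[-r,1]$ by \eqref{bdd}. Lemma \ref{l2} now gives
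\[
\|y_t\|\le W(t)\le A(\sup\varphi)Re^{-\lam t}+\mu\rho .
\]
Hence $(\lam,\mu)$ is admissible. \qed

\subsection{Proof of Theorem \ref{t1}: necessity}

All our examples have $E(t,s)=g(|t-s|)$, $K_1(t,s)=k(|t-s|)$ and $K_2=0$, where $k\ge0$ and $\int_0^\infty k\le\kappa$. Inequality \eqref{ineq} then reads
\begin{equation}\label{conv}
y(t)\le g(u)\|y_{t-u}\|+\int_0^uk(v)\|y_{t-v}\|\,dv+\rho,\qquad0\le u\le t .
\end{equation}
To produce $k$ we use a regularization. Let $G$ be bounded and nondecreasing on $\R^+$ with $G(0)=G(0+)=0$. For $\ve>0$ put
\[
G^\ve(u)=\frac1\ve\int_1^{1+\ve}G(\sigma u)\,d\sigma .
\]
Then $G^\ve$ is nondecreasing, locally Lipschitz on $(0,\infty)$ and continuous at $0$, hence absolutely continuous. Moreover $G(u)\le G^\ve(u)\le G((1+\ve)u)$, so that $G^\ve\to G$ a.e. as $\ve\to0$.

\medskip
\noindent\textbf{(i) The conditions $\beta<1$ and $\gamma\ge\mu$.} Let $b=\min\{\beta,1\}$, $G=(b-g)_+$ and $k=(G^\ve)'$. Then $\int_0^\infty k=(b-g_\infty)_+\le\kappa$ and $g(u)+\int_0^uk\ge b$. Hence $y\equiv1$ solves \eqref{conv} with $\rho=1-b$. Letting $t\to\infty$ in \eqref{est}, we obtain $1\le\gamma(1-b)$. This forces $\beta<1$ and $\gamma\ge\mu$. From now on we assume $\beta<1$.

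\medskip
\noindent\textbf{(ii) The condition $\lam\le\lam_0$.} Let $\lam>\lam_0$, and pick $\ell\in(\lam_0,\lam)$. Take $G=G_\ell$, which satisfies $G\le(1-g)_+$ and so vanishes at $0+$. Put $k(v)=e^{-\ell(v+r)}(G^\ve)'(v)$. As $\ve\to0$,
\[
\int_0^\infty k=\ell\int_0^\infty e^{-\ell(v+r)}G^\ve(v)\,dv\longrightarrow\Delta(\ell)<\kappa .
\]
Fix $\ve$ with $\int_0^\infty k\le\kappa$. For $y(t)=e^{-\ell t}$ and $\rho=0$, \eqref{conv} reduces to $1\le g(u)e^{\ell(u+r)}+G^\ve(u)$. This is true because $G^\ve\ge G_\ell$. Since $\ell<\lam$, this solution violates \eqref{est} for every $M$.

\medskip
\noindent\textbf{(iii) The condition $\Gamma(\lam)\le1$ for $\gamma=\mu$.} Suppose that $\Gamma(\lam)>1$. Let $0<U<V$. Since $\vt-g_\infty>\kappa$, all small $\delta>0$ satisfy $(1-\delta)(\vt-g_\infty)>\kappa$. For such $\delta$ define
\[
H_0=\min\{\kappa,(1-\delta)(g-g_\infty)\}\ \text{ on }[0,U),\qquad H_0=0\ \text{ on }[U,\infty).
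\]
The function $G=\kappa-H_0$ is nondecreasing and vanishes near $0$. Put $H=\kappa-G^\ve$ and $k=-H'$. Then $0\le H\le H_0$ and $\int_0^uk=\kappa-H(u)$. For $\ell>0$ let
\[
\Gamma_*(\ell)=g_\infty e^{\ell(U+r)}+\int_0^Uk(v)e^{\ell(v+r)}\,dv=e^{\ell r}\Big(\beta+\ell\int_0^U\big(g_\infty+H(v)\big)e^{\ell v}\,dv\Big),
\]
where the second equality is an integration by parts. If we let successively $\ve\to0$, $\delta\to0$ and $U\to V$, then $\Gamma_*(\lam)\to\Gamma(\lam)$. We may thus fix $\ve,\delta,U$ with $\Gamma_*(\lam)>1$, and then $\ell\in(0,\lam)$ with $\Gamma_*(\ell)\ge1$.

Now take
\[
\rho=1-\beta,\qquad\eta=\delta\,(g(U)-g_\infty)>0,\qquad y(t)=1+\eta e^{-\ell t}.
\]
The right side of \eqref{conv} minus the left side equals
\[
\big[g(u)-g_\infty-H(u)\big]+\eta e^{-\ell t}\Big[g(u)e^{\ell(u+r)}+\int_0^uk(v)e^{\ell(v+r)}\,dv-1\Big].
\]
The first bracket is at least $\delta(g(u)-g_\infty)\ge0$. If $u<U$, it is at least $\eta$, while the second term is at least $-\eta$. If $u\ge U$, the second bracket is at least $\Gamma_*(\ell)-1\ge0$. Hence $y$ solves \eqref{conv}. But $y(t)-\mu\rho=\eta e^{-\ell t}$ is not $O(e^{-\lam t})$, so $(\lam,\mu)$ is not admissible.

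\medskip
Together with Subsection 2.2 and Lemma \ref{l4}\,(2), this proves assertions (1) and (2). Assertion (3) follows from Lemma \ref{l1} and the fact that $K_2=0$ in all the examples. \qed

\subsection{Proof of Theorem \ref{t2}}

Here $g_\infty=0$, $\beta=\kappa$ and $V=\infty$. We first compute the two characteristic functions. Let $\lam=\theta\alpha$ with $0<\theta<1$, and put $\nu=(1-\theta)/\theta$.

For $x=e^{-\lam(u+r)}$ we have $g(u)q_\lam(u)=Px^\nu$, and this quantity is at least $1$ when $u=0$. Hence
\begin{equation}\label{expD}
\Omega_\infty(q_\lam)=\{(x,z):\ x>0,\ 0<z<1-Px^\nu\},\qquad\Delta(\lam)=(1-\theta)P^{-\theta/(1-\theta)} .
\end{equation}
Next let $n(v)=\min\{\kappa,Pe^{-\alpha v}\}$. Then $m(v)=n(v+r)$, and $n=\kappa$ on $[0,r]$. Therefore
\begin{equation}\label{expG}
\Gamma(\lam)=\kappa+\lam\int_0^\infty n(v)e^{\lam v}\,dv=\frac{\kappa^{1-\theta}P^\theta}{1-\theta},
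\end{equation}
while $\Gamma(\lam)=\infty$ for $\lam\ge\alpha$.

As $\theta$ runs through $(0,1)$, $\Delta$ decreases continuously and strictly from $1$ to $0$, and $\Gamma$ increases continuously and strictly from $\kappa$ to $\infty$. The equations \eqref{theta} say that $\Gamma(\theta_1\alpha)=1$ and $\Delta(\theta_0\alpha)=\kappa$. So each has a unique root, and $\lam_0=\theta_0\alpha$. Finally, $\Gamma(\theta_0\alpha)=(1-\theta_0)^{-\theta_0}>1$, whence $\theta_1<\theta_0$.

\medskip
(1) Let $\lam=\theta_1\alpha$ and $c=\vt/(1-\kappa)$. As before we may assume $\rho>0$ and work with $R>\|y_0\|$. Take
\[
w(t)=\mu\rho+cR\min\{1,e^{-\lam t}\}.
\]
Then $y\le w$ on $[-r,0]$, and $W=\mu\rho+D$ with $D(s)=cR\min\{1,e^{-\lam(s-r)}\}$. Considering the cases $t\le r$ and $t>r$ separately, one finds in both that
\[
\kappa D(t)+\int_0^tm(v)\,|D'(t-v)|\,dv=cRe^{-\lam t}\Big(\kappa+\lam\int_0^tn(v)e^{\lam v}\,dv\Big).
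\]
By \eqref{expG}, the last bracket equals $1-\lam\int_t^\infty n(v)e^{\lam v}\,dv$. Since $n(v+t)\ge e^{-\alpha t}n(v)$,
\[
\lam\int_t^\infty n(v)e^{\lam v}\,dv\ge e^{-(\alpha-\lam)t}\,\lam\int_0^\infty n(v)e^{\lam v}\,dv=(1-\kappa)e^{-(\alpha-\lam)t}.
\]
Thus Lemma \ref{l5} gives, for $t>0$,
\[
Sw(t)+\rho\le\mu\rho+cRe^{-\lam t}-c(1-\kappa)Re^{-\alpha t}+\vt Re^{-\alpha t}=w(t).
\]
Now \eqref{e1} follows from Lemma \ref{l2} with $T=0$.

\medskip
(2) Let $y\in\sL_r(g;\kappa;0)$, $R>\|y_0\|$, $\kappa'\in(\kappa,1)$ and $\ve>0$. Define $\lam=\theta\alpha$ by $\Delta(\lam)=\kappa'$, and set
\[
c=\frac\vt{1-\kappa'},\qquad w(t)=\max\big\{\ve,\ cR\min\{1,e^{-\lam t}\}\big\}.
\]
Fix $t>0$ and put $\xi=e^{-\lam t}$. In the notation of Lemma \ref{l3},
\[
q\le q_\lam,\qquad q(t)\le1/\xi,\qquad g(t)R/w(t)\le(1-\kappa')\xi^\nu .
\]
Hence $\Omega$ contains the rectangle $(0,\xi)\times(0,1-(1-\kappa')\xi^\nu)$. By \eqref{tail}, it also contains the part of $\Omega_\infty(q_\lam)$ where $x\ge\xi$. In view of \eqref{expD},
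\[
|\Omega|\ge\psi(\xi):=\xi-(1-\kappa')\xi^{\nu+1}+\int_\xi^1(1-Px^\nu)_+\,dx .
\]
We have $\psi(0)=\Delta(\lam)=\kappa'$ and $\psi(1)=\kappa'$. Moreover
\[
\psi'(\xi)=\xi^\nu\big[\min\{\xi^{-\nu},P\}-(1-\kappa')(\nu+1)\big].
\]
The bracket is nonincreasing, so $\psi'$ can only change sign from positive to negative. Thus $\psi$ attains its minimum over $[0,1]$ at an endpoint, and $|\Omega|\ge\kappa'$.

Lemma \ref{l3} now gives $Sw+(\kappa'-\kappa)\ve\le w$ on $(0,\infty)$. We apply Lemma \ref{l2} with $T=0$, regarding $y$ as a solution with $\rho=(\kappa'-\kappa)\ve$, and obtain $y\le w$. Letting $\ve\to0$, $\kappa'\to\kappa$ and $R\to\|y_0\|$ proves \eqref{e0}.

\medskip
(3) The assertions about the exponents and the coefficient of $\rho$ follow from the examples (i)--(iii) in Subsection 2.3. To treat the coefficient of $\|y_0\|$, let $1<c<\vt/(1-\kappa)$ and $N>0$. Put
\[
y=1\ \text{ on }[-r,0],\qquad y(t)=e^{-\alpha t}\min\{e^{Nt},c\}\ \text{ for }t\ge0 .
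\]
Let $k=\kappa/\ve$ on $[0,\ve]$ and $k=0$ elsewhere. For $0\le v\le t$ we have $\|y_{t-v}\|\ge e^{\alpha v}\max\{e^{-Nv},1/c\}\,y(t)$. So the right side of \eqref{conv} with $\rho=0$, divided by $y(t)$, is at least
\[
\vt\max\{e^{-Nu},1/c\}+\kappa e^{-N\ve}\min\{u/\ve,1\}.
\]
Choose $\ve$ so small that $\kappa e^{-N\ve}\ge N\ve$ and $\vt/c+\kappa e^{-N\ve}\ge1$. The first condition makes this expression at least $1$ for $u\le\ve$, and the second does so for $u\ge\ve$. Thus $y$ is a solution with $\|y_0\|=1$.

At $t_N=(\ln c)/N$ we have $y(t_N)=ce^{-\alpha t_N}$, and $t_N\to0$ as $N\to\infty$. Hence the coefficient of $\|y_0\|$ must be at least $c$, whatever the exponent. Since $c<\vt/(1-\kappa)$ is arbitrary, the proof is complete. \qed

\section{Applications to Functional Differential Equations}

We illustrate the results on two of the equations treated in \cite{LLJ}. In both cases the gap between the conditions given there for asymptotic and for exponential stability disappears. The rates below are upper bounds for the solutions; we do not claim that they are optimal for an individual equation.

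\subsection{A scalar functional ODE}

Consider
\begin{equation}\label{ode}
\dot x=-a(t)x+B(t,x_t),\qquad t\ge t_0,
\end{equation}
where $a$ and $B$ are continuous and $|B(t,\phi)|\le b(t)\|\phi\|+c(t)$ for some continuous functions $b,c\ge0$. The coefficient $a$ may change sign. Put $E(t,s)=\exp(-\int_s^ta)$, and assume that
\begin{equation}\label{Eexp}
E(t,s)\le\vt e^{-\alpha(t-s)},\qquad t\ge s\ge t_0,
\end{equation}
for some $\vt\ge1$ and $\alpha>0$. Because $E(t,s)=E(t,\sigma)E(\sigma,s)$, such constants exist as soon as $E(t,s)$ is bounded for $t\ge s\ge t_0$ and tends to $0$ uniformly as $t-s\to\infty$.

\begin{proposition}
Suppose that $0<\kappa<1$, $\rho\ge0$, and
\[
\int_{t_0}^tE(t,s)b(s)\,ds\le\kappa,\qquad\int_{t_0}^tE(t,s)c(s)\,ds\le\rho\qquad(t\ge t_0).
\]
Then every solution of \eqref{ode} on $[t_0-r,\infty)$ satisfies
\[
|x(t)|\le\frac{\vt\|x_{t_0}\|e^{-\theta_1\alpha(t-t_0)}+\rho}{1-\kappa},\qquad t\ge t_0 .
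\]
If $\rho=0$, then $\theta_1$ may be replaced by $\theta_0$.
\end{proposition}

\begin{proof}
For $t\ge\tau\ge t_0$ we have $x(t)=E(t,\tau)x(\tau)+\int_\tau^tE(t,s)B(s,x_s)\,ds$. After a translation of time, $|x|$ therefore solves \eqref{ineq} with $K_1(t,s)=E(t,s)b(s)$ and $K_2=0$. It is bounded by Lemma \ref{l1}, and Theorem \ref{t2} applies.
\end{proof}

For $c=0$, the condition $\kappa<1$ was shown in \cite[Proposition 3.3]{LLJ} to give global asymptotic stability. Exponential stability was obtained there only for $\kappa<1/(1+\sup_{t\ge s\ge t_0}E(t,s))$.

\subsection{Retarded evolution equations}

Let $A$ be a sectorial operator with compact resolvent in a Banach space $X$, and let $X^\sigma$, $0\le\sigma<1$, be a fractional power space with norm $\|\cdot\|_\sigma$. Let $(t,p)\mapsto p\cdot t$ be a minimal flow on a compact metric space $\mathcal H$. Consider
\begin{equation}\label{pde}
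\frac{dx}{dt}+Ax=F(p\cdot t,x_t),\qquad p\in\mathcal H,
\end{equation}
where $F:\mathcal H\times C([-r,0],X^\sigma)\to X$ is continuous and globally Lipschitz in the second variable, with a constant $L>0$ independent of $p$. Assume that $|\mathrm{Re}\,z|\ge\alpha>0$ on the spectrum of $A$, and that the dichotomy estimates of \cite[Section 4.1]{LLJ} hold with exponent $\alpha$ and constant $\vt\ge1$. (These are called $\beta$ and $M$ there.) Suppose that
\[
\kappa:=L\vt\int_0^\infty(1+s^{-\sigma})e^{-\alpha s}\,ds<1 .
\]

We use the following facts from \cite[Theorem 4.5 and its proof]{LLJ}. There is a continuous map $x^*:\mathcal H\to X^\sigma$ such that $x^*(p\cdot t)$ is a complete solution of \eqref{pde} for each $p$. For every bounded solution $x$, the function $y(t)=\|x(t)-x^*(p\cdot t)\|_\sigma$ solves \eqref{ineq} with $\rho=0$ and
\[
E(t,s)=\vt e^{-\alpha(t-s)},\qquad K_1(t,s)=L\vt(t-s)^{-\sigma}e^{-\alpha(t-s)},\qquad K_2(t,s)=L\vt e^{-\alpha(s-t)} .
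\]
Theorem \ref{t2}\,(2) now gives the following result.

\begin{proposition}
Every bounded solution $x$ of \eqref{pde} satisfies
\[
\|x(t)-x^*(p\cdot t)\|_\sigma\le\frac\vt{1-\kappa}\,e^{-\theta_0\alpha t}\max_{-r\le s\le0}\|x(s)-x^*(p\cdot s)\|_\sigma,\qquad t\ge0 .
\]
\end{proposition}

If the spectrum of $A$ lies in the right half plane, then $K_2=0$, one may take $\kappa=L\vt\int_0^\infty s^{-\sigma}e^{-\alpha s}\,ds$, and the inequality holds for all solutions; see \cite[Section 4.4]{LLJ}. So $x^*$ is then uniformly globally exponentially stable whenever $\kappa<1$. This removes the factor $1+\vt$ from the smallness condition in \cite[Theorem 4.7]{LLJ}.

\end{document}
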